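\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hh}{\mathtt h}
\newcommand{\ww}{\mathtt w(\Delta)}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the degeneration theorem for curves on $h$-transverse toric surfaces}
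\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\em Does the closure of every component of a Severi variety on a toric surface contain the rational curves?} Christ, He and Tyomkin showed that it does when the polygon of the surface is $h$-transverse, unless the characteristic is small compared to the width of the polygon. We give a short proof of their theorem, with the same tangency conditions and the same bound on the characteristic. The proof takes place in the moduli space of stable curves. Krull's principal ideal theorem and one parameter count replace the tropicalization of families and the wall-crossing of the original argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The integral curves of geometric genus $g$ in a linear system on a surface form a Severi variety. Harris \cite{Har86} proved that the Severi varieties of the complex projective plane are irreducible. He first degenerated the curves of an arbitrary component to rational curves, and then compared the branches along the locus of rational curves by monodromy. Tyomkin \cite{Tyo07} carried this out for Hirzebruch surfaces, and Zahariuc \cite{Zah} treated plane curves with tangency conditions by degenerating the plane itself. These results are in characteristic $0$. Christ, He and Tyomkin \cite{CHT23} settled the planar case in every characteristic by tropical methods.

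On other toric surfaces, Severi varieties may be reducible \cite{LT}. Nevertheless, Christ, He and Tyomkin \cite{CHT22} proved that the degeneration step survives for all $h$-transverse polygons, provided that the characteristic is not too small. Later they proved irreducibility in all characteristics for a subclass of these polygons \cite{CHT25}, using tropicalizations of families over bases of any dimension \cite{CHT24}. As far as we know, the proof in \cite{CHT22} is the only one that covers every $h$-transverse polygon. The purpose of this paper is to give a simpler one.

\subsection{The main result}
Let $K$ be an algebraically closed field of characteristic $p\ge0$. A convex lattice polygon $\Delta\subset\mathbb R^2$ is {\em $h$-transverse} if the primitive normal of each non-horizontal side has first coordinate $\pm1$. Its {\em width} $\ww$ is the length of the longest horizontal segment that it contains. Let $(S_\Delta,\CL_\Delta)$ be the polarized toric surface of $\Delta$.

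\begin{Thm}[Christ--He--Tyomkin]
Suppose that $\Delta$ is $h$-transverse, and that $p=0$ or $p>\ww/2$. Then, for every $g\ge 0$, the Severi variety of integral rational curves in $|\CL_\Delta|$ lies in the closure of each irreducible component of the Severi variety of integral curves of genus $g$.
\end{Thm}

We prove this in the stronger form of \cite[Theorem~5.6]{CHT22}, which allows arbitrary tangencies with the toric divisors of the horizontal sides; see Theorem~\ref{thm:main}. The bound on $p$ cannot be improved for $p\ge3$ \cite[Proposition~5.14]{CHT22}.

\subsection{The approach}
A curve in $S_\Delta$ is a marked curve with two rational functions $x,y$ whose divisors are prescribed. So a component of the Severi variety gives a complete normal variety $B$, finite over the moduli space of stable marked curves. We find a divisor in $B$ along which the genus drops by one, in four steps.
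\begin{enumerate}
\item By the pigeonhole principle, some curve of the family is a union of rational components, called floors, on each of which $x$ is non-constant.
\item Krull's theorem and a parameter count give a curve of the family in which two floors meet in two freely movable nodes. When these nodes collide, a bridge of arithmetic genus one appears between the two floors.
\item By the same count, the bridge can vary while the rest of the curve stays fixed. It moves along a modular curve, and so it acquires a self-node or an elliptic tail.
\item By the same count once more, this new node can be kept while all the nodes on the floors are smoothed.
\end{enumerate}

The proof in \cite{CHT22} tropicalizes one-parameter families, proves a liftability statement for each type of tropical curve that it meets, and follows a path through the walls of the tropical moduli space, with an induction on the complexity of a cycle. It rests on the theory of tropical families from \cite{CHT23}, on results of \cite{Mik05,BM09} about tropical curves through general points, and on the dimension bound of \cite{Tyo13}. We use none of these results. Apart from general facts about curves and surfaces, we need only two classical theorems on elliptic curves, stated in \S\ref{subsec:elliptic}.

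Several ideas below are not ours. Floor curves are the algebraic form of the floor diagrams of Brugall\'e and Mikhalkin \cite{BM09}, which are closely related to the degenerations of Caporaso and Harris \cite{CH98}. Lemma~\ref{lem:slopes} is familiar in logarithmic geometry; compare \cite{MW20}. The idea of shrinking a cycle between two floors to an elliptic component is due to \cite{CHT22}, and so is the use of modular curves and supersingular points to degenerate that component \cite[Lemma~4.6]{CHT22}. Lemmas~\ref{lem:width} and~\ref{lem:symmetric} are counterparts, with different proofs, of \cite[Lemma~3.4 and Proposition~3.8]{CHT22}; the latter is a local form of Speyer's well-spacedness condition \cite{Spe14}. Our contribution is the dimension argument behind steps (2)--(4), and the direct proof of step (1).

\subsection{The structure of the paper}
In \S\ref{sec:notation} we construct $B$. In \S\ref{sec:floors} we find a floor curve and count the parameters of such curves. In \S\ref{sec:local} we study $B$ near a curve with a bridge. In \S\ref{sec:degeneration} we prove the theorem.

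\section{Notation and terminology}\label{sec:notation}

\subsection{Tangency profiles and Severi varieties}
Throughout, $\Delta$ is a two-dimensional $h$-transverse polygon of height $\hh$, and $T\subset S_\Delta$ is the dense torus, with coordinates $x,y$.

A {\em tangency profile} $\underline d$ assigns to each side of $\Delta$ a partition of its lattice length. It is {\em trivial} if all parts equal $1$, and {\em horizontal} if all parts on the non-horizontal sides equal $1$. Number the parts from $1$ to $r$, and note that $r\ge3$. Let $(\alpha_i,\beta_i)$ be the $i$-th part times the primitive inner normal of its side, and let $r'$ be the number of indices with $\alpha_i=0$. The positive $\alpha_i$ add up to $\hh$, and the negative ones to $-\hh$. The profile is horizontal if and only if all $\alpha_i\in\{0,\pm1\}$, and in that case $r=2\hh+r'$.

Let $V_g\subset|\CL_\Delta|$ be the locus of integral curves of geometric genus $g$ that miss the fixed points of $T$. Let $V_{g,\underline d}\subset V_g$ be the locus where the toric divisors pull back to the normalization with the multiplicities given by $\underline d$. In \cite{CHT22} these loci are denoted by $V^{\rm irr}_{g,\Delta}$ and $V^{\rm irr}_{g,\underline d,\Delta}$.

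\subsection{Families of curves}\label{subsec:families}
Let $(\CX\to B,\sigma_1,\dots,\sigma_r)$ be a family of stable marked curves over a normal variety, with smooth generic fiber. Then $\CX$ is normal. When working near a point $b\in B$, we replace $B$ by a small connected \'etale neighborhood of $b$ without further mention. At each node $e$ of the fiber $X_b$, the family has a local equation $\zeta\zeta'=t_e$, where $t_e$ is a non-zero function on $B$ vanishing at $b$.

The node $e$ {\em persists} on an irreducible subvariety $Y\ni b$ if $t_e|_Y=0$. The dual graph of a general fiber over $Y$ is obtained from that of $X_b$ by contracting the edges that do not persist. An {\em arc at $b$} is a morphism $\Spec K[[\pi]]\to B$ that sends the closed point to $b$.

\subsection{The family attached to a component}\label{subsec:B}
Choose a finite surjective morphism $M\to\overline{\mathcal M}_{g,r}$ from a scheme of pure dimension $3g-3+r$ \cite[Th\'eor\`eme~16.6]{LMB00}. Let $H\subset M$ be the reduced locus of smooth marked curves $X$ that carry rational functions $x,y$ with
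\begin{equation}\label{eq:divisors}
\dv(x)=\sum\alpha_i\sigma_i,\qquad \dv(y)=\sum\beta_i\sigma_i.
\end{equation}
It is the common zero locus of two sections of the relative Jacobian, so its components have codimension at most $2g$.

The pairs $(x,y)$ form a $T$-torsor over $H$. Each pair defines a morphism $f\colon X\to S_\Delta$ that misses the fixed points, and $f\mapsto f_*[X]$ is a morphism from the torsor to $|\CL_\Delta|$. The cycle $f_*[X]$ is integral exactly when $f$ is birational onto its image, and this is an open $T$-invariant condition. The open set that it defines maps onto $V_{g,\underline d}$. The fibers of this map are finite, because an integral curve determines its normalization.

Hence every irreducible component $V$ of $\overline V_{g,\underline d}$ comes from a component of $H$. Let $B$ be the normalization of the closure in $M$ of such a component. Then $B$ is complete and finite over $\oM_{g,r}$. It carries a family $\CX\to B$ as in \S\ref{subsec:families}, with rational functions $x,y$ that satisfy \eqref{eq:divisors} on the generic fiber, and
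\begin{equation}\label{eq:lower}
\dim V=\dim B+2\ge r+g-1.
\end{equation}
The letters $V$, $B$ and $\CX$ keep this meaning from now on. For $g=0$ we may take $M=\oM_{0,r}$, and then $H=M_{0,r}$. Thus $\overline V_{0,\underline d}$ has at most one irreducible component.

\subsection{Elliptic curves}\label{subsec:elliptic}
A singular curve $(E,q_1,q_2)\in\oM_{1,2}$ is of one of three kinds:
\begin{itemize}
\item it is irreducible, with one node;
\item it is the {\em $2$-gon}, that is, two smooth rational curves that meet twice and carry one marked point each;
\item it {\em has a tail}, that is, $q_1$ and $q_2$ lie on a smooth rational curve, to which a smooth or nodal irreducible curve of arithmetic genus one is attached at one point.
\end{itemize}
The $2$-gon is a single point of $\oM_{1,2}$, and the curves with a tail form a copy of $\oM_{1,1}$. We use the following two theorems.
\begin{enumerate}
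\item[(E1)] Let $N>1$ be invertible in $K$. The smooth curves on which $q_2-q_1$ has exact order $N$ form an irreducible curve in $M_{1,2}$ (Igusa \cite{Igu59}; see also \cite[Corollaire~IV.5.6]{DR73}). Its closure contains an irreducible nodal curve, as the Tate curve with a primitive $N$-th root of unity shows.
\item[(E2)] If $p>0$, there is a supersingular elliptic curve over $K$, that is, one with no point of order $p$ \cite[\S V.4]{Sil09}.
\end{enumerate}

\section{Floor curves and \texorpdfstring{$h$}{h}-transverse polygons}\label{sec:floors}

\subsection{Slopes}
We first describe $x$ and $y$ near a singular fiber. An oriented node $\vec e$ is a node with an ordering of its two branches.

\begin{lem}\label{lem:slopes}
Let $u$ be a rational function on $\CX$ with divisor $\sum m_i\sigma_i$ on the generic fiber, and let $v$ be an irreducible component of a fiber $X_b$. Near $b$ there is a non-zero rational function $c_v$ on $B$ with the following properties.
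\begin{enumerate}
\item Near each smooth point of $X_b$ on $v$, the divisor of $u/c_v$ is $\sum m_i\sigma_i$.
\item Let $\vec e$ be a node $\zeta\zeta'=t_e$ whose first branch lies on $v$ and has coordinate $\zeta$. Then $u=c_v\zeta^{\mu(\vec e)}\cdot(\text{unit})$ at $e$, for an integer $\mu(\vec e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R=\widehat\CO_{B,b}$, and let $\fp$ range over its primes of height one. Choose a section through a general point of $v$, with local equation $\zeta=0$, and let $c_v$ be the restriction of $u$ to it. A uniformizer of $R_\fp$ is prime in $R_\fp[[\zeta]]$, and $u$ is a unit once this uniformizer is inverted. So $u$ is a power of it times a unit, and $u/c_v\in1+\zeta R_\fp[[\zeta]]$. Since $R$ is normal, $u/c_v\in 1+\zeta R[[\zeta]]$. Thus $u/c_v$ is a unit at the generic point of $v$. Every vertical prime divisor through a smooth point of $X_b$ on $v$ contains $v$, and (1) follows.

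For (2), let $\CO=R[[\zeta,\zeta']]/(\zeta\zeta'-t_e)$. Its vertical prime divisors are $\fp\CO$ for $t_e\notin\fp$, and $(\fp,\zeta)$ and $(\fp,\zeta')$ for $t_e\in\fp$. Only the divisors $(\fp,\zeta)$ fail to contain the first branch. So $u/c_v$ is a unit of $\CO[1/\zeta]$. Let $\mu$ be its order of vanishing on the first branch, and set $u'=u/(c_v\zeta^\mu)$.

Fix $\fp\ni t_e$. Modulo $(\fp,\zeta')$, the function $u'$ is an invertible Laurent series in $\zeta$ over the domain $R/\fp$. Its lowest coefficient is therefore a unit, so its order equals that of its reduction at $b$, which is $0$. In the localization of $\CO$ at $(\fp,\zeta,\zeta')$, the divisor of $u'$ is a multiple of $(\fp,\zeta)$. Hence $u'$ or $1/u'$ is regular there, and we have just seen that it does not vanish at the closed point. So $(\fp,\zeta)$ does not occur in $\dv(u')$. As this holds for every $\fp$, the function $u'$ is a unit.
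\end{proof}

We call $\mu(\vec e)$ the {\em $u$-slope} of $\vec e$. By (2), a persistent node has the same slope in nearby fibers. Suppose that $\vec e$ goes from $v$ to $v'$. Substituting $\zeta=t_e/\zeta'$ shows that reversing $\vec e$ changes the sign of the slope, and that
\begin{equation}\label{eq:ratio}
c_{v'}/c_v=t_e^{\mu(\vec e)}\cdot(\text{unit}).
\end{equation}
In particular, a self-node of a component has slope $0$. Also, the slopes of two nodes from $v$ to $v'$ are both positive, both negative or both zero.

The function $u_v:=(u/c_v)|_v$ has order $m_i$ at $\sigma_i$, order $\mu(\vec e)$ on the first branch of $\vec e$, and no other zeros or poles. So these orders add up to zero on each component. We refer to this as {\em balancing}.

Near a given point $b$, we always rescale $u$ by a rational function on $B$ so that one of the $c_v$ equals $1$. Then each $c_v$ is a unit times a Laurent monomial in the $t_e$. If all $x$-slopes at $b$ vanish, then $x$ is a morphism to $\PP^1$ near $X_b$. If the $y$-slopes vanish too, then $(x,y)$ is a morphism to $S_\Delta$ near $X_b$. From now on, $c_v$ always refers to $u=y$.

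\begin{lem}\label{lem:width}
If all $x$-slopes at $b$ vanish, then all $y$-slopes at $b$ are at most $\ww$.
\end{lem}

\begin{proof}
Let $\vec e$ have $y$-slope $\kappa>0$ and start on the component $v_0$. Choose an arc at $b$ with smooth generic fiber, and let $U$ be the set of components with $\ord_\pi c_v\le\ord_\pi c_{v_0}$. By \eqref{eq:ratio}, the node $\vec e$ leaves $U$, and every node that leaves $U$ has positive $y$-slope. Let $I$ index the marked points on $U$. Balancing, summed over $U$, gives $\sum_I\alpha_i=0$ and $\sum_I\beta_i\le-\kappa$.

In a suitable order, the $r$ vectors $(\beta_i,-\alpha_i)$ are consecutive segments running once around $\partial\Delta$. So for any linear form $\lambda$, its positive values on these vectors add up to $\max_\Delta\lambda-\min_\Delta\lambda$, which is the maximum of $\lambda$ on the convex set $\Delta-\Delta$. It follows that $\sum_I(\beta_i,-\alpha_i)\in\Delta-\Delta$. This vector is horizontal and has length at least $\kappa$.
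\end{proof}

\subsection{Floor curves}

\begin{defn}
A {\em floor curve} is a stable $r$-marked curve whose components, the {\em floors}, are smooth and rational, and which has a finite morphism $x$ to $\PP^1$ with $x^*(0)-x^*(\infty)=\sum\alpha_i\sigma_i$. A point $b\in B$ is a {\em floor point} if $X_b$ is a floor curve, all its $x$-slopes are zero, and all its $y$-slopes are non-zero.
\end{defn}

\begin{prop}\label{prop:floor}
For any profile $\underline d$, we have $\dim V\le2\hh+r'+g-1$. If equality holds, then $\underline d$ is horizontal and $B$ contains a floor point.
\end{prop}

\begin{proof}
Let $n=\dim V$. The $n$-tuples of points that lie on a curve given by a smooth fiber of $\CX$ contain a dense open subset of $T^n$. For general $\xi_j,\lambda_j\in K^\times$, the tuple $(\xi_j,\lambda_j\pi_0^{\,j})_{j=1}^n$ is a $K((\pi_0))$-point of this subset. So over a finite extension $L=K((\pi))$ of $K((\pi_0))$, we obtain an $L$-point of $B$ with smooth fiber $X$, functions $x,y$ as in \eqref{eq:divisors}, and points $P_1,\dots,P_n\in X(L)$. The values $x(P_j)$ are distinct elements of $K^\times$, and the integers $\ord_\pi y(P_j)$ are distinct.

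By stable reduction for maps, which holds in all characteristics \cite{AO01}, we may enlarge $L$ so that $x$ extends to an $r$-marked stable map $\CY\to\PP^1_{K[[\pi]]}$. Let $\CY\to\CY'\to\PP^1_{K[[\pi]]}$ be its Stein factorization. The surface $\CY'$ is normal. Its special fiber is generically reduced and has $k\le\hh$ components, which we call sheets. Let $J$ be the set of points that lie on at least two sheets. The incidence graph of the sheets and the points of $J$ has $k+|J|$ vertices, at least $2|J|$ edges, and first Betti number at most $g$. Hence $|J|\le g+k-1$.

Call a closed point of $\CY'$ {\em active} if it lies over $K^\times\subset\PP^1$ and $y$ is not a power of $\pi$ times a unit there. By normality, an active point either lies in $J$ or is the reduction of one of the $r'$ marked points with $\alpha_i=0$. The $P_j$ have distinct reductions. If the reduction of $P_j$ is not active, then $\ord_\pi y(P_j)$ is the order of $y$ along a sheet, and this can happen for at most $k$ indices $j$. Therefore
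\[
n\le k+r'+|J|\le 2k+r'+g-1\le2\hh+r'+g-1.
\]

Suppose that equality holds throughout. Then:
\begin{itemize}
\item there are $\hh$ sheets, and each maps isomorphically to $\PP^1$;
\item each point of $J$ lies on exactly two sheets, and the incidence graph has first Betti number $g$;
\item the points of $J$ and the reductions of the $r'$ marked points are distinct and active.
\end{itemize}
In particular, the sheets are disjoint over $0$ and $\infty$. So $x$ has $\hh$ zeros and $\hh$ poles, all with distinct reductions, and $\underline d$ is horizontal.

A maximal connected curve contracted by $\CY\to\CY'$ would now have arithmetic genus $0$, and at most two marked or attaching points in total. Stability excludes this. So the special fiber of $\CY$ is a floor curve, and it equals $X_b$, where $b$ is the specialization of our $L$-point. All its nodes are active. By Lemma~\ref{lem:slopes}~(2), their $x$-slopes are zero and their $y$-slopes are not.
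\end{proof}

Until the last paragraph of the proof of Theorem~\ref{thm:main}, we assume that $\underline d$ is horizontal. Then \eqref{eq:lower} and Proposition~\ref{prop:floor} show that $B$ contains a floor point, and that
\begin{equation}\label{eq:dim}
\dim V=r+g-1,\qquad\dim B=r+g-3.
\end{equation}

\begin{lem}\label{lem:count}
Let $G$ be the dual graph of a floor curve of genus $g$ with $k$ floors. Among the floor curves with dual graph $G$, those on whose floors $x$ has pairwise disjoint sets of branch values form an irreducible subset $\CF_G\subset\oM_{g,r}$ of dimension $r+g-k-2$. The others form a set of smaller dimension.
\end{lem}

\begin{proof}
The restriction $x_v$ of $x$ to a floor has a degree $h_v$ determined by $G$, and it has $h_v$ labelled simple zeros and as many simple poles. So it is separable and unramified over $0$ and $\infty$. Up to isomorphism of the source, such maps form an irreducible variety of dimension $2h_v-2$. The product $P$ of these varieties has dimension $2\hh-2k$. The $x_v$ can be rescaled independently, so their sets of branch values are pairwise disjoint on a dense open subset $P^\circ\subset P$.

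To complete a point of $P$ to a floor curve, we choose the $r'$ remaining marked points. For each of the $g+k-1$ edges $vv'$ of $G$, we also choose a point of the curve
\[
C_{vv'}=\{x_v=x_{v'}\}\subset\PP^1\times\PP^1.
\]
These choices are subject only to open conditions. Over $P^\circ$ the curve $C_{vv'}$ is smooth. It is an ample divisor, so it is connected, and hence irreducible. Thus the parameter space over $P^\circ$ is irreducible of dimension $(2\hh-2k)+r'+(g+k-1)=r+g-k-1$, and the part over $P\setminus P^\circ$ has smaller dimension. Finally, the marked curve determines $x$ up to a scalar, which lowers both dimensions by one.
\end{proof}

\section{Local results for families of stable curves}\label{sec:local}

\subsection{Separating the floors}
The next lemma shows that $k$ floors can be separated by at most $k-1$ equations, however many nodes join them.

Let $b\in B$, and let $G$ be a connected graph with $k$ vertices and with a non-zero rational function $c_v$ on $B$ for each vertex. Assume that for each edge $e=vv'$, suitably oriented, the function $s_e=c_{v'}/c_v$ is regular and vanishes at $b$. For an irreducible subvariety $Y\ni b$, let $G_Y$ be the graph obtained by contracting the edges with $s_e|_Y\ne0$. Write $|G_Y|$ for its number of vertices.

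\begin{lem}\label{lem:cut}
The graph $G_Y$ has no loops. There is a chain $Y=Y_0\supset\dots\supset Y_m\ni b$ of irreducible subvarieties, each of codimension one in the previous one, such that $G_{Y_m}=G$ and $|G_{Y_0}|<\dots<|G_{Y_m}|$. In particular, $m\le k-|G_Y|$.
\end{lem}

\begin{proof}
If $v$ and $v'$ are joined by a path of contracted edges, then $c_{v'}/c_v$ is a unit at the generic point of $Y$, so every edge from $v$ to $v'$ is contracted. This proves the first claim. If $G_{Y_i}\ne G$, choose a contracted edge $e$, and let $Y_{i+1}$ be a component of $Y_i\cap\{s_e=0\}$ through $b$. It has codimension one by Krull's theorem. The ends of $e$ are identified in $G_{Y_i}$, and by the first claim they are distinct in $G_{Y_{i+1}}$.
\end{proof}

\subsection{Elliptic bridges}
Let $X'$ be a floor curve of genus $g-1$. Call a node $\nu$ of $X'$ {\em good} if $\xi=x(\nu)$ is not a branch value on any floor, and no other node or marked point lies over $\xi$. Let $v_1,v_2$ be the floors through a good node $\nu$. For $(E,q_1,q_2)\in\oM_{1,2}$, let $X'[E]$ be the stable curve of genus $g$ obtained by separating the two branches of $\nu$ and gluing the one on $v_i$ to $q_i$. Denote the two new nodes by $e_1,e_2$. We call $E$ the {\em bridge}, its nodes {\em inner}, and all other nodes, including $e_1$ and $e_2$, {\em outer}.

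\begin{defn}
A point $b\in B$ is {\em bridged} if $X_b$ has the form $X'[E]$, and all its outer nodes have zero $x$-slope and non-zero $y$-slope.
\end{defn}

Let $b$ be a bridged point, and orient $e_1$ and $e_2$ from $v_1$ towards $v_2$. By balancing, they have the same $y$-slope $\kappa$. We number the two floors so that $\kappa>0$.

If $E$ is not the $2$-gon, then both slopes vanish at every inner node. This follows from \eqref{eq:ratio} for a self-node, and from balancing for the node that attaches a tail. If $E$ is the $2$-gon, then for each of $x$ and $y$ the two inner slopes have the same sign and add up to the slope of $e_1$. So in every case all $x$-slopes vanish, and $x$ is a morphism near $X_b$ that contracts $E$. Moreover, $\kappa\le\ww$ by Lemma~\ref{lem:width}, and
\begin{equation}\label{eq:bridge}
c_{v_2}/c_{v_1}=(t_{e_1}t_{e_2})^\kappa\,\theta,
\end{equation}
where $\theta$ is regular, and is a unit unless $E$ is the $2$-gon. If $E$ is irreducible, then the function $y_E$ is regular and invertible away from $q_1$ and $q_2$, and it shows that
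\begin{equation}\label{eq:torsion}
\CO_E(\kappa q_2-\kappa q_1)\cong\CO_E.
\end{equation}

\begin{lem}\label{lem:symmetric}
At a bridged point, $t_{e_1}/t_{e_2}$ is a unit. In particular, $e_1$ persists on a subvariety if and only if $e_2$ does.
\end{lem}

\begin{proof}
It suffices to show that the orders $m_i=\ord_\pi t_{e_i}$ agree on every arc at $b$ with smooth generic fiber. Indeed, if the ratio had a zero or a pole along a divisor through $b$, then the closure of its graph would contain $(b,0)$ or $(b,\infty)$. An arc in this closure, centered at that point and with smooth generic fiber, would have $m_1\ne m_2$.

Let $\CY$ be the minimal resolution of the pullback of $\CX$ to the arc, and let $R=K[[\pi,x-\xi]]$. Let $\CY_E$ be the connected component of $\CY\times_{\PP^1_{K[[\pi]]}}\Spec R$ that contains the bridge. Only two branches of floors pass through $E$, and $x$ is \'etale on both. So $\CY_E$ has degree two over $\Spec R$, and the prime $(\pi)$ splits in it. Its function field is therefore Galois over that of $R$, with an involution that exchanges the two branches.

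By stability, every smooth rational exceptional curve of $\CY_E$ meets the rest of the reduced fiber $\{\pi=0\}$ at least twice, so none is a $(-1)$-curve. Thus $\CY_E$ is the minimal resolution of the normalization of $\Spec R$ in this function field. The minimal resolution is unique \cite[\S27]{Lip69}, so the involution acts on $\CY_E$. Starting from the branch on $v_i$, one passes through a chain of exactly $m_i-1$ smooth rational $(-2)$-curves. One then reaches the strict transform of a component of $E$, which by stability is not such a curve. Hence $m_1=m_2$.
\end{proof}

For fixed $(X',\nu)$, the map $E\mapsto X'[E]$ is a finite injective morphism $\oM_{1,2}\to\oM_{g,r}$. Given a bridged point $b$, let $\Phi\subset B$ be the connected component through $b$ of the preimage of its image. Thus $\Phi$ is the locus along which only the bridge varies. It is complete, and each bridge occurs at only finitely many of its points. The outer nodes persist along $\Phi$, so all points of $\Phi$ are bridged, with the same $\kappa$.

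\begin{lem}\label{lem:moves}
Let $b$ be a bridged point, and let $D\ni b$ be a prime divisor on which some outer node persists. If the bridge is the $2$-gon, assume that $e_1$ persists on $D$. Then $D\cap\Phi$ has positive dimension at $b$.
\end{lem}

\begin{proof}
Let $G$ be the dual graph of $X'$, and $k$ its number of vertices. By \eqref{eq:ratio} and \eqref{eq:bridge}, Lemma~\ref{lem:cut} applies to $G$ and the functions $c_v$ of the floors. Some $s_e$ vanishes on $D$, and $G_D$ has no loops, so $|G_D|\ge2$. Hence there is an irreducible $Y\subset D$ through $b$ on which all $s_e$ vanish, with
\[
\dim Y\ge(\dim B-1)-(k-2)=r+g-k-2.
\]
The outer nodes other than $e_1,e_2$ persist on $Y$. One of $e_1,e_2$ persists, by \eqref{eq:bridge} or by assumption, and then both do by Lemma~\ref{lem:symmetric}.

Replacing the bridge by a node therefore defines a morphism $Y\to\oM_{g-1,r}$. Since $x$ contracts the bridges, its values are floor curves with dual graph $G$. By Lemma~\ref{lem:count} in genus $g-1$, its image has dimension at most $r+g-k-3$. So its fiber through $b$ has positive dimension at $b$, and near $b$ this fiber lies in $\Phi$.
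\end{proof}

\section{Degeneration of curves on polarized toric surfaces}\label{sec:degeneration}

\subsection{The degeneration result}
The following theorem contains the Main Theorem.

\begin{thm}\label{thm:main}
Let $\Delta$ be $h$-transverse, and suppose that $p=0$ or $p>\ww/2$. Let $\underline d$ be a horizontal tangency profile, and $V$ an irreducible component of $\overline V_{g,\underline d}$.
\begin{enumerate}
\item If $g\ge1$, then $V$ contains an irreducible component of $\overline V_{g-1,\underline d}$.
\item $V$ contains $V_{0,\underline d}$.
\end{enumerate}
Moreover, every irreducible component of $\overline V_g$ contains $V_0$.
\end{thm}

Assume that $g\ge1$. We first create a bridge, then degenerate it, and finally smooth the outer nodes.

\subsection{Colliding two nodes}

\begin{lem}\label{lem:collide}
The variety $B$ contains a bridged point whose bridge is the $2$-gon.
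\end{lem}

\begin{proof}
\textbf{Step 1. Two floors that meet twice.}
Take a floor point, with dual graph $G$ and $k_0$ floors. Lemma~\ref{lem:cut} gives a chain $B=Y_0\supset\dots\supset Y_m$ through it, and $G_{Y_i}$ is the dual graph of a general fiber over $Y_i$. The fibers over $Y_m$ are floor curves with dual graph $G$. So Lemma~\ref{lem:count} and \eqref{eq:dim} give $m\ge k_0-1$. Hence $|G_{Y_i}|=i+1$ for all $i$.

Let $i$ be the least index for which $G_{Y_i}$ has first Betti number $g$. Then $i\ge1$, since $G_{Y_0}$ is a point. Set $Y=Y_i$ and $k=i+1$. The graph $G_Y$ has no loops and accounts for the whole genus, so the components of a general fiber over $Y$ are smooth and rational. Each of them contains a zero of $x$. Thus a general point of $Y$ is a floor point with $k$ floors, and $\dim Y=r+g-k-2$.

The contraction $G_Y\to G_{Y_{i-1}}$ identifies just two vertices $v_1,v_2$, and it lowers the first Betti number. So $v_1$ and $v_2$ are joined by at least two edges $e,e'$.

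\textbf{Step 2. The collision.}
Let $\overline Y$ be the closure of the image of $Y$ in the complete variety $B$. By Lemma~\ref{lem:count} and the value of $\dim Y$, it maps finitely onto the closure of $\CF_{G_Y}$. Take a general curve in $\CF_{G_Y}$. Let the point of the irreducible curve $C_{v_1v_2}$ that defines $e'$ tend to the point that defines $e$, and keep everything else fixed. In the stable limit, a new rational component appears on each of $v_1$ and $v_2$, and the two new components meet at $e$ and $e'$. So the limit is $X'[E]$, where $E$ is the $2$-gon, $X'$ is obtained from our general curve by ungluing $e'$, and $\nu=e$. The node $\nu$ is good by generality.

After a finite base change, this degeneration lifts to an arc in $\overline Y$, centered at a point $b$. The nodes of $X_b$ that survive along the arc are those other than $e_1,e_2$. A general fiber over $\overline Y$ has the same number of nodes, so all of them persist on a branch of $\overline Y$ that contains the arc. Hence they have zero $x$-slope and non-zero $y$-slope. The $y$-slopes of $e$ and $e'$ have the same sign. By balancing on the two components of $E$, the nodes $e_1,e_2$ also have zero $x$-slope and non-zero $y$-slope.
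\end{proof}

\subsection{Moving the bridge}
The characteristic matters only in the next lemma.

\begin{lem}\label{lem:isolated}
There are a bridged point $b$, whose bridge is not the $2$-gon, and an inner node $\gamma$ of $X_b$, such that $b$ is an isolated point of $\Phi\cap\{t_\gamma=0\}$.
\end{lem}

\begin{proof}
Start from the point given by Lemma~\ref{lem:collide}, and apply Lemma~\ref{lem:moves} to a component of $\{t_{e_1}=0\}$. It shows that $\Phi$ contains a curve. So the bridges that occur on $\Phi$ include a complete irreducible curve $A\subset\oM_{1,2}$.

We claim that some member of $A$ is singular and is not the $2$-gon. The $2$-gon is a single point, so we may assume that the general member of $A$ is smooth. By \eqref{eq:torsion}, the class of $q_2-q_1$ on the general member has an exact order $N$, with $1<N\le\kappa\le\ww$. If $N$ is invertible in $K$, then $A$ contains an irreducible nodal curve by (E1). Otherwise $N=p$, because $\ww<2p$. An elliptic curve has finitely many $N$-torsion points, so the $j$-invariant is non-constant on $A$. By (E2), some member of $A$ has a supersingular $j$-invariant. It is not the $2$-gon, where $j=\infty$. Nor is it smooth, since the closed condition $N(q_2-q_1)\sim0$ would force $q_1=q_2$. This proves the claim.

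Only finitely many bridges on $\Phi$ have a non-separating node. They are among the $2$-gon, the curve with a nodal tail, and the irreducible nodal curves on which $q_2/q_1\in K^\times$ is a $\kappa$-th root of unity, by \eqref{eq:torsion}. So if the bridge at some $b\in\Phi$ is irreducible and nodal, or has a nodal tail, we can take $\gamma$ to be its non-separating node.

Otherwise, the claim gives a point $b\in\Phi$ whose bridge has a smooth tail. Let $\gamma$ be the node that attaches the tail. If $b$ were not isolated in $\Phi\cap\{t_\gamma=0\}$, then the tail would vary along a complete curve in $\Phi$. It would then become nodal somewhere, which is the case we have just excluded.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
We begin with (1). Take $b$ and $\gamma$ as in Lemma~\ref{lem:isolated}, and let $D$ be a component of $\{t_\gamma=0\}$ through $b$. The point $b$ is isolated in $D\cap\Phi$, so by Lemma~\ref{lem:moves} no outer node persists on $D$. Hence a general fiber over $D$ is either irreducible with one node, or the union of a smooth marked curve of genus $g-1$ and an unmarked tail. Let $X$ be the normalization of its marked component. It has genus $g-1$.

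Both slopes vanish at the inner nodes. So near such a fiber, $(x,y)$ is a morphism to $S_\Delta$. It contracts the tail, if there is one, and it induces a map $f\colon X\to S_\Delta$ that satisfies \eqref{eq:divisors}. Since $V$ is closed and $T$-invariant, it contains $f_*[X]$ and all its translates.

\textbf{Step 1. The map $f$ is birational onto its image.}
This is an open condition. So it suffices to check it on the generic fiber of an arc in $D$ at $b$ whose generic point lies in the dense open set just described. The $c_v$ restrict to non-zero elements of $K((\pi))$, because they are units times monomials in the $t_e$ of the outer nodes.

The floors of $X_b$ have $\hh$ points over $\xi$, and $z=x-\xi$ is a local coordinate at each of them. By Hensel's lemma, each gives a $K((z))[[\pi]]$-point of $\CX$ over the arc with $x=\xi+z$. Over $K((z))((\pi))$, these $\hh$ distinct points form the whole fiber of $x\colon X\to\PP^1$ over the transcendental value $\xi+z$. At a point that comes from the floor $v$, we have
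\[
y=c_v\cdot\bigl(y_v(z)+O(\pi)\bigr),
\]
where $y_v(z)$ is the Laurent expansion of $y_v$. So the leading coefficient of $y$ with respect to $\pi$ is a constant multiple of $y_v(z)$. Since $\nu$ is good, its order in $z$ is $\kappa$ at $e_1$, $-\kappa$ at $e_2$, and $0$ at the other points. Thus the value of $y$ at the first point is taken nowhere else in the fiber, and $f$ has degree one onto its image.

\textbf{Step 2. The dimension count.}
Define $\phi\colon D\to\oM_{g-1,r}$ by normalizing $\gamma$, keeping the marked connected component, and stabilizing it as an $r$-marked curve. Then $\phi(b)=[X']$, and $\phi$ sends a general point to $[X]$. Suppose that $\phi$ contracts an irreducible curve through $b$. Along this curve no node of $X'$ is smoothed. So the outer nodes other than $e_1,e_2$ persist on it, and so does at least one of $e_1,e_2$. By Lemma~\ref{lem:symmetric} both do, and the curve lies in $D\cap\Phi$. This is impossible.

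Hence $\phi$ is generically finite, and the marked curves $X$ form a family of dimension $\dim B-1=r+g-4$. By Step 1 and \S\ref{subsec:B}, the curves $f(X)$ and their translates form a subset of $V\cap V_{g-1,\underline d}$ of dimension $r+g-2$. By \eqref{eq:dim}, this is the dimension of $V_{g-1,\underline d}$. This proves (1). Assertion (2) follows by induction on $g$, because $\overline V_{0,\underline d}$ has at most one component.

For the last assertion, let $g\ge0$, and let $V$ be a component of $\overline V_g$. It is a component of $\overline V_{g,\underline d}$ for some profile $\underline d$, not yet known to be horizontal. Let $\ell$ be the lattice perimeter of $\Delta$, and let $f\colon X\to S_\Delta$ be the normalization of a general member of $V$. The image of $f$ lies in the smooth locus of $S_\Delta$. By the standard estimate of deformation theory (see \cite[Theorem~II.1.7]{Kol96}), the pair $(X,f)$ moves in a family of dimension at least $\chi(f^*T_{S_\Delta})-\chi(T_X)=\ell+g-1$. Nearby maps are birational onto their images, so $\dim V\ge\ell+g-1$. Since $2\hh+r'\le\ell$, Proposition~\ref{prop:floor} shows that $\underline d$ is horizontal and that $2\hh+r'=\ell$. In other words, $\underline d$ is the trivial profile $\underline d_0$. Thus $\overline V_g=\overline V_{g,\underline d_0}$ for every $g$, including $g=0$, and the assertion follows from (2).
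\end{proof}

\begin{rem}
As in \cite[Lemma~4.6]{CHT22}, the supersingular argument in Lemma~\ref{lem:isolated} needs only that $N$ is a power of $p$. So for $p=2$ the theorem holds whenever $\ww\le5$. By \cite[Proposition~5.14]{CHT22}, it fails for a polygon of width $6$.
\end{rem}

\end{document}
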